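\documentclass[12pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Sylv}{\mathsf{Sylv}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\res}{Res}

\title{Real Roots and Negative Ehrhart Coefficients\\ of Sylvester Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

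\begin{document}
\maketitle

\begin{abstract}
We study the Ehrhart theory of the Sylvester simplices of Zaks, Perles and Wills. We prove that their $h^*$-polynomials are real-rooted in every dimension, and that they are never Ehrhart positive in dimension at least seven. This settles two conjectures of Caicedo, Castillo, Juhnke and Poullot. The first result comes from a real-rootedness theorem for rectangular simplices with sufficiently many long legs. For the second, we also determine the signs of all but a bounded number of the Ehrhart coefficients, and find that asymptotically half of them are negative. Finally, we show that the $h^*$-polynomial of an arbitrary rectangular simplex need not be real-rooted.
\end{abstract}

\section{Introduction}

Let $P\subseteq\RR^d$ be a $d$-dimensional lattice polytope. For integers $t\ge0$, the number $E_P(t)=|tP\cap\ZZ^d|$ is a polynomial in $t$, the \emph{Ehrhart polynomial} of $P$. Its generating function has the form
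\[
R_P(z)=\sum_{t\ge0}E_P(t)z^t=\frac{h^*_P(z)}{(1-z)^{d+1}},
\]
and the \emph{$h^*$-polynomial} $h^*_P$ has non-negative coefficients by a theorem of Stanley \cite{stanley}. Two further positivity properties have received much attention. One is that $h_P^*$ is real-rooted, which implies that its coefficients are log-concave and unimodal \cite{braun}. The other is that $P$ is \emph{Ehrhart positive}, meaning that all coefficients of $E_P$ are positive \cite{liu}.

\medskip
Given positive integers $a_1,\dots,a_d$, the \emph{rectangular simplex} with \emph{legs} $a_1,\dots,a_d$ is
\[
\Delta(a_1,\dots,a_d)=\conv\{0,a_1e_1,\dots,a_de_d\}\subseteq\RR^d.
\]
Our main subject is the following family.

\begin{definition}
The \emph{Sylvester sequence} $2,3,7,43,1807,\dots$ is given by $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$. For $d\ge1$ and $k\ge0$, the \emph{Sylvester simplex} is
\[
\Sylv_d^k=\Delta\bigl(s_1,\dots,s_{d-1},(k+1)(s_d-1)\bigr).
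\]
\end{definition}

Zaks, Perles and Wills \cite{zpw} introduced these simplices because they have only $k$ interior lattice points, while their volume is doubly exponential in $d$. They have since been the standard extremal examples for volume bounds. For instance, Averkov, Kr\"umpelmann and Nill \cite{akn} showed that $\Sylv_d^1$ has the largest volume among lattice $d$-simplices with one interior lattice point.

Caicedo, Castillo, Juhnke and Poullot \cite{ccjp} recently studied the triangulations and the Ehrhart theory of Sylvester simplices, and made two conjectures.

\begin{conjecture}[{\cite[Conjecture~6.7]{ccjp}}]\label{conj: real}
The $h^*$-polynomial of $\Sylv_d^k$ is real-rooted for all $d\ge1$ and $k\ge0$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture~6.6]{ccjp}}]\label{conj: neg}
For all $d\ge7$ and $k\ge0$, the simplex $\Sylv_d^k$ is not Ehrhart positive.
\end{conjecture}

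They report a machine verification of Conjecture~\ref{conj: real} for $d\le16$, and a computation of the Ehrhart polynomials of $\Sylv_d^0$ in the same range.

\medskip
\noindent\textbf{Real-rooted $h^*$-polynomials.}
Savage and Visontai \cite{sv} proved real-rootedness for lecture hall simplices by interlacing. It also holds for all sufficiently large dilates of a lattice polytope \cite{bw,jochemko}, but $\Sylv_d^k$ is not a proper dilate when $d\ge3$. Closest to our argument is the work of Adiprasito and Zhang \cite[Sections~3 and~6]{az} on hypersimplices of fixed rank. They write a value of the $h^*$-polynomial as a sum over roots of unity, and test its sign at points chosen by means of the two largest terms. We choose our test points in the same way. In our setting, however, many other terms can be almost as large as these two. We handle them by showing that their real parts have the desired sign.

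\medskip
\noindent\textbf{Overview and results.}
Section~\ref{sec: prelim} expresses the Ehrhart series of a rectangular simplex as an average over a cyclic group. In Section~\ref{sec: roots}, we prove a general real-rootedness theorem for rectangular simplices, Theorem~\ref{thm: general}, and establish Conjecture~\ref{conj: real}.

\begin{theoremIntro}[Theorem~\ref{thm: sylvester}]
For all $d\ge1$ and $k\ge0$, every root of the $h^*$-polynomial of $\Sylv_d^k$ is real, negative and simple.
\end{theoremIntro}

In Section~\ref{sec: signs}, we prove Conjecture~\ref{conj: neg} in a stronger form.

\begin{theoremIntro}[Theorem~\ref{thm: signs}]
For all $d\ge7$ and $k\ge0$, the coefficient of $t^{d-6}$ in the Ehrhart polynomial of $\Sylv_d^k$ is negative. The number of negative coefficients is $d/2+O(1)$, uniformly in $k$.
\end{theoremIntro}

In Section~\ref{sec: discussion}, we construct rectangular simplices whose $h^*$-polynomials have non-real roots, and pose two questions.

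\section{Preliminaries and notation}\label{sec: prelim}

\noindent\textbf{General notation.}
We write $\ii$ for the imaginary unit. Given $P=\Delta(a_1,\dots,a_d)$ with $a_1\le\dots\le a_d$, we drop the subscript from $E_P$, $R_P$ and $h^*_P$, and we set
\[
n=d+1,\qquad a_0=L=\lcm(a_1,\dots,a_d),\qquad \rho=\sum_{i=0}^d\frac1{a_i},\qquad G(w)=\prod_{i=0}^d\frac1{1-e^{-w/a_i}}.
\]
The meromorphic function $G$ has period $2\pi\ii L$, its poles lie in $2\pi\ii\ZZ$, and
\begin{equation}\label{eq: reflect}
G(-w)=(-1)^ne^{-\rho w}G(w).
\end{equation}

\subsection{Rectangular simplices}

The next lemma is the usual roots-of-unity method for counting lattice points in such simplices; compare \cite{bdr}.

\begin{lemma}\label{lem: average}
We have $\deg h^*\le n-\rho$ and, as meromorphic functions of $w$,
\[
R(e^{-w})=\frac1L\sum_{m\in\ZZ/L\ZZ}G(w+2\pi\ii m).
\]
\end{lemma}

\begin{proof}
By adding a slack variable $x_0$, we identify the lattice points of $tP$ with the solutions $x\in\ZZ_{\ge0}^{n}$ of $\sum_{i=0}^dx_i/a_i=t$. If $\re w>0$, then $G(w)$ is the sum of $\exp(-w\sum_ix_i/a_i)$ over all $x\in\ZZ_{\ge0}^n$. Averaging over $m$ keeps exactly those $x$ for which $\sum_ix_i/a_i$ is an integer. The identity follows by analytic continuation. By \eqref{eq: reflect}, it gives $R(z)=O(|z|^{-\rho})$ as $z\to\infty$, which proves the degree bound.
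\end{proof}

\begin{example}\label{ex: small}
Dividing each coordinate $x_i$ by $a_i$ with remainder shows that $h^*(z)$ is the sum of $z^{\lceil x_1/a_1+\dots+x_d/a_d\rceil}$ over the integers $0\le x_i<a_i$. For $\Sylv_d^k$ with $d=1,2,3$, this gives
\[
1+kz,\qquad 1+(3k+3)z+kz^2,\qquad 1+(16k+19)z+(19k+16)z^2+kz^3.
\]
The second polynomial is negative at $-1$. The third is negative at $-1/2$ and positive at $-2$. So all three have only simple negative roots.
\end{example}

\subsection{The Sylvester sequence}

The numbers $s_i$ are pairwise coprime. They satisfy $s_{i+1}-1=s_i(s_i-1)$, so they grow doubly exponentially, and $\sum_{i<d}1/s_i=1-1/(s_d-1)$. For $P=\Sylv_d^k$, it follows that
\begin{equation}\label{eq: sylv}
a_0=a_d=L=(k+1)(s_d-1)\quad\text{and}\quad|\rho-1|\le\frac1{s_d-1}.
\end{equation}
We will use the values $s_5=1807$, $s_6=3263443$ and $s_7>10^{13}+1$.

\section{Roots of the \texorpdfstring{$h^*$}{h*}-polynomial}\label{sec: roots}

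This section proves the following two theorems. The first places no condition on the individual short legs.

\begin{theorem}\label{thm: general}
Let $d\ge8$ and $n=d+1$. Suppose that at most $4n/9$ of the positive integers $a_1\le\dots\le a_d$ are less than $14n^2$. Suppose also that either $a_d$ is a multiple of every $a_i$, or $a_d\ge n^6$. Then every root of the $h^*$-polynomial of $\Delta(a_1,\dots,a_d)$ is real, negative and simple.
\end{theorem}

\begin{theorem}\label{thm: sylvester}
For all $d\ge1$ and $k\ge0$, every root of the $h^*$-polynomial of $\Sylv_d^k$ is real, negative and simple. In particular, Conjecture~\ref{conj: real} is true.
\end{theorem}

Lemma~\ref{lem: criterion} reduces both theorems to one inequality, and Lemmas~\ref{lem: phase} and~\ref{lem: modulus} provide the estimates needed to check it. Throughout, we assume that $L\ge2$.

\subsection{Test points}

Let $\lambda\in\RR$. Taking $w=\lambda+\pi\ii$ in Lemma~\ref{lem: average} and pairing conjugate terms, we get
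\begin{equation}\label{eq: negative axis}
L\cdot R(-e^{-\lambda})=\sum_{\substack{1\le q\le L\\ q\text{ odd}}}\epsilon_q\re G(\lambda+\pi\ii q),
\end{equation}
where $\epsilon_q=2$ if $q<L$ and $\epsilon_L=1$. The number $G(\lambda+\pi\ii)$ has argument $-\Theta(\lambda)$, where
\[
\Theta(\lambda)=\sum_{i=0}^d\theta_{a_i}(\lambda),\qquad\theta_a(\lambda)=\arg\bigl(1-e^{-(\lambda+\pi\ii)/a}\bigr)\in[0,\pi).
\]
As $\lambda$ decreases from $\infty$ to $-\infty$, the point $1-e^{-(\lambda+\pi\ii)/a}$ moves along a ray starting at $1$. So $\theta_a$ increases from $0$ to $\pi-\pi/a$, strictly if $a\ge2$. Moreover, $\theta_a(\lambda)+\theta_a(-\lambda)=\pi-\pi/a$. Hence $\Theta$ is a decreasing bijection from $\RR$ to $(0,\pi(n-\rho))$, and
\begin{equation}\label{eq: theta reflect}
\Theta(\lambda)+\Theta(-\lambda)=\pi(n-\rho).
\end{equation}
For $\lambda>0$, expanding $\log G$ gives $G(\lambda+\ii y)=|G(\lambda+\ii y)|\,e^{-\ii\psi(y)}$ and $\Theta(\lambda)=\psi(\pi)$, where
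\begin{equation}\label{eq: psi}
\psi(y)=\sum_{i=0}^d\sum_{\ell\ge1}\frac{e^{-\ell\lambda/a_i}}{\ell}\sin\frac{\ell y}{a_i}.
\end{equation}

\begin{definition}
Fix $\lambda>0$. For each odd $q$ with $1\le q\le L$, let
\[
r_q=\left|\frac{G(\lambda+\pi\ii q)}{G(\lambda+\pi\ii)}\right|\quad\text{and}\quad\delta_q=q\psi(\pi)-\psi(\pi q).
\]
We call $q$ \emph{adverse} if $\cos\delta_q<0$. Since $\delta_1=0$, every adverse $q$ is at least $3$.
\end{definition}

\begin{lemma}\label{lem: criterion}
Suppose there is a constant $c<1$ such that $\sum_{q\ \mathrm{adverse}}r_q\le c$ for all $0<\lambda\le n$. Then every root of $h^*$ is real, negative and simple.
\end{lemma}

\begin{proof}
For $\lambda\in\RR$, define
\[
S(\lambda)=\sum_{\substack{1\le q\le L\\ q\text{ odd}}}\epsilon_q\re\bigl(e^{\ii q\Theta(\lambda)}G(\lambda+\pi\ii q)\bigr).
\]
For $0<\lambda\le n$, we have
\[
S(\lambda)=|G(\lambda+\pi\ii)|\sum_q\epsilon_qr_q\cos\delta_q\ge2(1-c)|G(\lambda+\pi\ii)|,
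\]
and the lower bound extends to $\lambda=0$ by continuity. Since $q$ is odd, \eqref{eq: reflect} and \eqref{eq: theta reflect} give
\[
e^{\ii q\Theta(-\lambda)}G(-\lambda+\pi\ii q)=e^{-\rho\lambda}\,\overline{e^{\ii q\Theta(\lambda)}G(\lambda+\pi\ii q)}.
\]
So $S(-\lambda)=e^{-\rho\lambda}S(\lambda)$, and $S$ is positive on $[-n,n]$.

Let $D=\lfloor n-\rho\rfloor$. For $1\le j\le D-1$, define $\lambda_j$ by $\Theta(\lambda_j)=j\pi$, and let $z_j=-e^{-\lambda_j}$. By \eqref{eq: theta reflect}, both $\Theta(\lambda_j)$ and $\Theta(-\lambda_j)$ are at least $\pi$. On the other hand, for $\lambda>0$, \eqref{eq: psi} gives
\[
\Theta(\lambda)\le\sum_{i=0}^d\frac{\pi}{a_i(e^{\lambda/a_i}-1)}\le\frac{n\pi}{\lambda}.
\]
Hence $|\lambda_j|\le n$. By \eqref{eq: negative axis}, we have $(-1)^jL\cdot R(z_j)=S(\lambda_j)>0$.

Put $z_0=0$. We have shown that $h^*$ has sign $(-1)^j$ at $z_j$, where $z_0>z_1>\dots>z_{D-1}$. This gives $D-1$ distinct negative roots. By Lemma~\ref{lem: average}, the degree of $h^*$ is at most $D$. If it equals $D$, then there is one more root in $(-\infty,z_{D-1})$, because the leading coefficient is positive.
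\end{proof}

\subsection{Estimates for the terms}

We first show that small values of $q$ are never adverse, whatever the legs are.

\begin{lemma}\label{lem: phase}
We have $|\delta_q|\le n\pi^3q^3/(3\lambda^3)$. In particular, every adverse $q$ satisfies $q>0.53\,\lambda\, n^{-1/3}$.
\end{lemma}

\begin{proof}
For $v\ge0$, we have $q\sin v-\sin qv=(qv-\sin qv)-q(v-\sin v)$. This is a difference of two numbers in $[0,q^3v^3/6]$. So \eqref{eq: psi} gives
\[
|\delta_q|\le\frac{\pi^3q^3}6\sum_{i=0}^d\frac1{a_i^3}\sum_{\ell\ge1}\ell^2e^{-\ell\lambda/a_i}.
\]
Next, we use Lazarevi\'c's inequality $\sinh^3x\ge x^3\cosh x$ for $x\ge0$. It holds because the derivative of $\sinh x\,(\cosh x)^{-1/3}$ is $\frac23(\cosh x)^{2/3}+\frac13(\cosh x)^{-4/3}\ge1$. For $u>0$, it gives
\[
\sum_{\ell\ge1}\ell^2e^{-\ell u}=\frac{\cosh(u/2)}{4\sinh^3(u/2)}\le\frac2{u^3},
\]
which proves the first claim. If $q$ is adverse then $|\delta_q|>\pi/2$, and the second claim follows from $3/(2\pi^2)>0.53^3$.
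\end{proof}

We now turn to $r_q$. Since $|1-e^{-(\lambda+\ii y)/a}|^2=4e^{-\lambda/a}\bigl(\sinh^2\frac{\lambda}{2a}+\sin^2\frac y{2a}\bigr)$, we have
\[
r_q=\prod_{i=0}^dg_{a_i}(q),\qquad\text{where}\qquad g_a(q)=\left(\frac{\sinh^2\frac\lambda{2a}+\sin^2\frac\pi{2a}}{\sinh^2\frac\lambda{2a}+\sin^2\frac{\pi q}{2a}}\right)^{1/2}.
\]
We write $\|q\|_a$ for the distance from $q$ to $2a\ZZ$. It is an odd integer between $1$ and $a$.

\begin{lemma}\label{lem: modulus}
We have $g_a(q)\le1$ for every $a$. Let $T>0$ and $\mu\ge2T\sinh\frac{\lambda}{2T}$, and put $\Lambda=\sqrt{\mu^2+\pi^2}$. If $a\ge T$, then
\[
g_a(q)\le\frac{\Lambda}{2\|q\|_a},\qquad\text{and}\qquad g_a(q)^2\le\frac{\Lambda^2}{\mu^2+9q^2}\quad\text{whenever }q\le T/3.
\]
Moreover, if $a_d\ge T$ and $Q>1$, then the sum of $r_q$ over all odd $q$ with $Q\le q\le a_d$ is at most $\Lambda^2/(8(Q-1))$.
\end{lemma}

\begin{proof}
Write $g_a(q)^2=(X+Y)/(X+Z)$, where
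\[
X=4a^2\sinh^2\frac\lambda{2a},\qquad Y=4a^2\sin^2\frac\pi{2a},\qquad Z=4a^2\sin^2\frac{\pi\|q\|_a}{2a}.
\]
Since $Y\le Z$, the quotient is at most $1$ and is non-decreasing in $X$. If $a\ge T$ then $X\le\mu^2$, and we always have $Y\le\pi^2$. So $g_a(q)^2\le\Lambda^2/(\mu^2+Z)$. By concavity of the sine, we have $Z\ge4\|q\|_a^2$, and $Z\ge9q^2$ when $q\le a/3$. This proves the bounds on $g_a(q)$.

For $3\le q\le a_d$, we deduce that
\[
r_q\le g_{a_0}(q)g_{a_d}(q)\le\frac{\Lambda^2}{4q^2}\le\frac{\Lambda^2}8\left(\frac1{q-1}-\frac1{q+1}\right).
\]
Summing over odd $q\ge Q$ proves the last claim.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Fix $0<\lambda\le n$. We apply Lemma~\ref{lem: modulus} with $T=14n^2$ and $\mu=1.001\lambda$. Since $n\ge9$, we have $\Lambda\le1.07n$. At least $5n/9$ of the numbers $a_0,\dots,a_d$, including $a_0$ and $a_d$, are at least $T$. We split the adverse $q$ into three ranges.

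\medskip
\noindent\textbf{Range 1: $q\le T/3$.}
Let $x=n^{1/3}>2.08$. By Lemma~\ref{lem: phase} and the inequality $q\ge3$, every adverse $q$ satisfies
\[
\Lambda^2\le(3.57x^2+1.1)q^2\le3.9x^2q^2.
\]
So the number $v=2.8q/\Lambda$ is at least $v_0=\sqrt2/x$. Since $9q^2-\pi^2\ge(2.8q)^2$, Lemma~\ref{lem: modulus} gives $r_q\le(1+v^2)^{-\beta}$, where $\beta=5n/18$. Distinct values of $v$ are at least $5.6/\Lambda$ apart. Hence the sum of $r_q$ over this range is at most
\[
(1+v_0^2)^{-\beta}+\frac\Lambda{5.6}\int_{v_0}^\infty\frac v{v_0}(1+v^2)^{-\beta}\,dv
=(1+v_0^2)^{-\beta}\left(1+\frac{\Lambda(1+v_0^2)}{5.6\,(2\beta-2)\,v_0}\right).
\]
We have $2\beta-2\ge n/3$ and $v_0^2<0.463$. The latter implies $\log(1+v_0^2)\ge0.82v_0^2$. So the sum is at most $(1+0.6x)e^{-0.455x}$. This function is decreasing for $x\ge2.08$, and is less than $0.88$ there.

\medskip
\noindent\textbf{Range 2: $T/3<q\le a_d$.}
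By Lemma~\ref{lem: modulus}, the sum is at most $\Lambda^2/(8(T/3-1))<0.04$.

\medskip
\noindent\textbf{Range 3: $a_d<q\le L$.}
This range is empty if $a_d$ is a multiple of every leg, so we may assume that $a:=a_d\ge n^6$. Divide it into the blocks $ba<q\le(b+1)a$ with $1\le b<L/a$. On each block, Lemma~\ref{lem: modulus} gives
\[
r_q\le g_L(q)g_a(q)\le\frac{\Lambda^2}{4ba\|q\|_a}.
\]
The numbers $\|q\|_a$ in a block are distinct odd integers in $[1,a]$, so their reciprocals sum to at most $1+\frac12\log a\le\log a$. Also, $\sum_b1/b\le\log L\le n\log a$. The sum over this range is therefore at most
\[
\frac{\Lambda^2n\log^2a}{4a}\le\frac{0.29\cdot36\log^2n}{n^3}<0.07.
\]

Together, the three ranges show that Lemma~\ref{lem: criterion} applies with $c=0.99$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sylvester}]
Example~\ref{ex: small} covers $d\le3$. Next, let $d\ge8$ and $b=\lfloor4n/9\rfloor+1$, so that $5\le b\le d$. We have $s_i-1\ge71i^2$ for $i=5$, and hence for all $i\ge5$ by induction. So each of $a_b,\dots,a_d$ is at least $71b^2>71(4n/9)^2>14n^2$. Since $a_d$ is a multiple of every leg, Theorem~\ref{thm: general} applies.

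It remains to treat $4\le d\le7$. Here $L=a_d$, and the $n-3$ numbers $a_0,a_4,\dots,a_d$ are at least $42$. For $0<\lambda\le n$, we apply Lemma~\ref{lem: modulus} with $T=42$, $\mu^2=n^2+1$ and $Q=15$. It shows that the sum of $r_q$ over all odd $q$ with $3\le q\le L$ is at most $U_n+V_n$, where
\[
U_n=\sum_{q\in\{3,5,\dots,13\}}\left(\frac{n^2+11}{n^2+1+9q^2}\right)^{(n-3)/2}\quad\text{and}\quad V_n=\frac{n^2+11}{112}.
\]
These numbers have the following upper bounds.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$n$ & $5$ & $6$ & $7$ & $8$\\
\midrule
$U_n$ & $0.661$ & $0.39$ & $0.29$ & $0.24$\\
$V_n$ & $0.322$ & $0.42$ & $0.54$ & $0.67$\\
\bottomrule
\end{tabular}
\end{center}
In each case $U_n+V_n<0.99$, so Lemma~\ref{lem: criterion} applies.
\end{proof}

\section{Signs of the Ehrhart coefficients}\label{sec: signs}

Throughout this section, $P=\Sylv_d^k$ with $d\ge7$ and $k\ge0$, and we write $E(t)=\sum_jc_jt^j$. All implied constants are independent of $d$ and $k$.

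\begin{theorem}\label{thm: signs}
The Ehrhart coefficients of $\Sylv_d^k$ satisfy the following.
\begin{enumerate}
\item[(1)] We have $c_{d-6}<0$. In particular, Conjecture~\ref{conj: neg} is true.
\item[(2)] There is an absolute constant $p_0$ such that, for $p_0\le p\le d-2$, the coefficient $c_{d-p}$ is positive if $p\equiv0,1\pmod4$ and negative if $p\equiv2,3\pmod4$. In particular, the number of negative coefficients is $d/2+O(1)$.
\end{enumerate}
\end{theorem}

We write each coefficient as a sum of residues, and show that one of them determines the sign.

\subsection{Coefficients as residues}

The rational function $R$ vanishes at infinity and has its only pole at $z=1$. So the residue theorem gives $E(t)=\res_{w=0}e^{tw}R(e^{-w})$. Fix $0\le p\le d$. By Lemma~\ref{lem: average}, we have
\begin{equation}\label{eq: residues}
c_{d-p}=\frac{a_1\cdots a_d}{(d-p)!}\sum_{-L/2<m\le L/2}I_m,\qquad\text{where}\qquad I_m=\res_{w=0}\frac{w^{d-p}\,G(w+2\pi\ii m)}{a_0a_1\cdots a_d}.
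\end{equation}
Note that
\[
\frac{G(w)}{a_0\cdots a_d}=e^{\rho w/2}\prod_{i=0}^d\frac1{2a_i\sinh\frac w{2a_i}}=\frac{e^{\rho w/2}C(w)}{w^n},\qquad\text{where}\qquad C(w)=\prod_{i=0}^d\frac{w/(2a_i)}{\sinh(w/(2a_i))}.
\]
So $I_0$ is the coefficient of $w^p$ in $e^{\rho w/2}C(w)$. The next lemma controls the other terms.

\begin{lemma}\label{lem: residues}
Let $0<|m|\le L/2$. Then $I_m=0$ unless at least $d-p+1$ of the numbers $s_1,\dots,s_{d-1}$ divide $m$. If $b$ of the numbers $a_0,\dots,a_d$ are at least $2|m|$, then
\[
|I_m|\le\frac6{\pi^p}\left(\frac{\pi}{\gamma\,(2|m|-1)}\right)^b
\]
with $\gamma=2$. If these $b$ numbers are at least $6|m|$, then the bound holds with $\gamma=3$.
\end{lemma}

\begin{proof}
The order of the pole of $G$ at $2\pi\ii m$ is the number of indices $i$ such that $a_i$ divides $m$. Since $a_0=a_d=L$ does not divide $m$, the first claim follows.

For the bounds, we integrate over the circle $|w|=\pi$ and use $|\sinh(x+\ii y)|^2=\sinh^2x+\sin^2y$. We claim that on this circle, for every $a\ge2$,
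\begin{equation}\label{eq: baseline}
2a\left|\sinh\frac{w+2\pi\ii m}{2a}\right|\ge2a\sin\frac\pi{2a}.
\end{equation}
If $a$ divides $m$, then this follows from $|\sinh(x+\ii y)|\ge|x+\ii y|\sin(y)/y$ with $|y|\le\pi/(2a)$. Otherwise, it holds because the imaginary part of $w+2\pi\ii m$ is at distance at least $\pi$ from $2\pi a\ZZ$. Using \eqref{eq: baseline} for all factors, we get
\[
|I_m|\le\frac{e^{\rho\pi/2}}{\pi^p}\prod_{i=0}^d\frac{\pi/(2a_i)}{\sin(\pi/(2a_i))}\le\frac{4.82\cdot1.18}{\pi^p}<\frac6{\pi^p}.
\]
If $a\ge2|m|$, then the above distance is at least $\pi(2|m|-1)$. So the left side of \eqref{eq: baseline} is at least $2(2|m|-1)$, and at least $3(2|m|-1)$ if $a\ge6|m|$. The right side is at most $\pi$, so each such $a$ improves the bound by the stated factor.
\end{proof}

\subsection{Proof of the sign pattern}

\begin{proof}[Proof of Theorem~\ref{thm: signs}]
(1) Let $p=6$ and $P_j=\sum_{i=0}^da_i^{-j}$. From $\log(\sinh x/x)=x^2/6-x^4/180+x^6/2835-\cdots$, we obtain
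\[
46080\,I_0=\rho^6-5\rho^4P_2+\rho^2(5P_2^2+2P_4)-\tfrac59P_2^3-\tfrac23P_2P_4-\tfrac{16}{63}P_6.
\]
By \eqref{eq: sylv}, we have $|\rho-1|<10^{-13}$. The $a_i$ other than $2,3,7,43$ contribute less than $10^{-6}$ to each of $P_2$, $P_4$ and $P_6$. So
\[
0.3820<P_2<0.3821,\qquad0.0752<P_4<0.0753,\qquad P_6>0.0170.
\]
It follows that $46080\,I_0<-0.083$, and hence $I_0<-1.8\cdot10^{-6}$.

Now let $m\ne0$. By Lemma~\ref{lem: residues}, we have $I_m=0$ unless at least two Sylvester numbers divide $m$, in which case $|m|=6$ or $|m|\ge12$. For $|m|\le300$, we apply the lemma to $a_0,a_{d-2},a_{d-1},a_d$ with $\gamma=3$. For $300<|m|\le10^6$, we apply it to $a_0,a_{d-1},a_d$ with $\gamma=2$. For larger $|m|$, we apply it to $a_0,a_d$ with $\gamma=2$. By convexity, $\sum_{m>M}(2m-1)^{-b}\le(2M)^{1-b}/(2b-2)$. Therefore
\[
\sum_{m\ne0}|I_m|\le\frac{12}{\pi^6}\left(\Bigl(\frac\pi3\Bigr)^4\Bigl(\frac1{11^4}+\frac1{6\cdot22^3}\Bigr)+\Bigl(\frac\pi2\Bigr)^3\frac1{4\cdot600^2}+\Bigl(\frac\pi2\Bigr)^2\frac1{4\cdot10^6}\right)<1.4\cdot10^{-6}.
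\]
By \eqref{eq: residues}, we conclude that $c_{d-6}<0$.

\medskip
(2) Let $p\le d-2$ be large. For $m\ne0$, we now have $I_m=0$ unless at least three Sylvester numbers divide $m$, which forces $|m|\ge42$. Let $j=\lfloor d/4\rfloor$. The numbers $a_0,a_j,\dots,a_d$ are at least $s_j-1$, and there are at least $3d/4+2$ of them. For $42\le|m|\le(s_j-1)/2$, Lemma~\ref{lem: residues} and the inequality $\pi/166<1/52$ give $I_m=O(\pi^{-p}52^{-3d/4}m^{-2})$. For larger $|m|$, the lemma applied to $a_0,a_d$ gives $I_m=O(\pi^{-p}m^{-2})$. Since $52^{3/4}>19$ and $s_j$ is doubly exponential in $d$, we get
\begin{equation}\label{eq: error}
\sum_{m\ne0}|I_m|=O\bigl((19\pi)^{-p}\bigr).
\end{equation}

We turn to $I_0$. The function $C$ is even, and it is bounded on the circles of radius $1$, $5\pi$ and $13\pi$, uniformly in $d$ and $k$. By \eqref{eq: sylv} and Cauchy's estimate on the unit circle, replacing $\rho$ by $1$ changes $I_0$ by $O(1/s_d)$. This error is absorbed by the bound in \eqref{eq: error}.

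Suppose that $p$ is even. Then we need the coefficient of $w^p$ in $\cosh(w/2)C(w)$. The only poles of this function in $|w|\le5\pi$ are simple poles at $\pm4\pi\ii$, which come from $a_1=2$. Their residues are $\mp4\pi\ii\kappa$, where
\[
\kappa=\prod_{i\ne1}\frac{2\pi/a_i}{\sin(2\pi/a_i)}\ge1.
\]
So the residue theorem gives $I_0=2\kappa(-1)^{p/2}(4\pi)^{-p}+O((5\pi)^{-p})$.

Suppose that $p$ is odd. Then we need the coefficient of $w^p$ in $\sinh(w/2)C(w)$. The factor $\sinh(w/2)$ cancels all simple poles of $C$. The only poles left in $|w|\le13\pi$ are simple poles at $\pm12\pi\ii$, where $a_1=2$ and $a_2=3$ give $C$ a double pole. Both residues equal $72\pi^2\kappa'$, where
\[
\kappa'=\prod_{i\ne1,2}\frac{6\pi/a_i}{\sin(6\pi/a_i)}\ge1.
\]
So $I_0=\kappa'(-1)^{(p-1)/2}(12\pi)^{1-p}+O((13\pi)^{-p})$.

In both cases, \eqref{eq: residues} and \eqref{eq: error} show that $c_{d-p}$ has sign $(-1)^{\lfloor p/2\rfloor}$ once $p$ exceeds an absolute constant.
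\end{proof}

\section{Discussion and open problems}\label{sec: discussion}

\noindent\textbf{Short legs.}
Some assumption on the sizes of the legs is necessary in Theorem~\ref{thm: general}, even when the longest leg is a multiple of the others.

\begin{proposition}\label{prop: counterexample}
There are positive integers $N_2,N_3,N_5$ for which the rectangular simplex with $N_c$ legs equal to $c$, for each $c\in\{2,3,5\}$, and one leg equal to $30$ has an $h^*$-polynomial with a non-real root.
\end{proposition}

\begin{proof}
In the proof of Lemma~\ref{lem: average}, let $X_c$ be the sum of the $x_i$ with $a_i=c$, and let $x=x_0+x_d$. The number $X_2/2+X_3/3+X_5/5+x/30$ is an integer if and only if $c$ divides $X_c+x$ for each $c$. So, for $\re w>0$,
\[
R(e^{-w})=\sum_{x\ge0}(x+1)e^{-wx/30}\prod_{c\in\{2,3,5\}}\Biggl(\frac1c\sum_{m\in\ZZ/c\ZZ}\frac{e^{-2\pi\ii mx/c}}{(1-e^{-(w+2\pi\ii m)/c})^{N_c}}\Biggr).
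\]
For $\lambda$ near the positive real axis, write $1-e^{-(\lambda\pm\pi\ii)/c}=u_c(\lambda)e^{\pm\ii\theta_c(\lambda)}$ with $u_c$ and $\theta_c$ analytic. On that axis, $\theta_c$ is the function from Section~\ref{sec: roots}, and $\theta_c'<0$.

Fix $\lambda_0>0$ such that each $\theta_c(\lambda_0)/\pi$ is irrational, which excludes only countably many values. Put $\alpha_2=\alpha_3=\pi/2$ and $\alpha_5=2\pi/5$. By Kronecker's theorem, we may choose integers $N_c=N/|\theta_c'(\lambda_0)|+o(N)$ such that $N_c\theta_c(\lambda_0)\to\alpha_c$ modulo $2\pi$ as $N\to\infty$.

Take $w=\lambda+\pi\ii$ with $\lambda=\lambda_0+\zeta/N$. After multiplication by $u_c(\lambda)^{N_c}$, the terms of the inner sum with $m\ne0,-1$ tend to zero, uniformly in $x$. Since $\frac12+\frac13+\frac15-\frac1{30}=1$, we get
\[
R(-e^{-\lambda})\prod_c\frac c2u_c(\lambda)^{N_c}\longrightarrow f(\zeta)=\sum_{x\ge0}(x+1)(-\varepsilon)^x\prod_c\cos\Bigl(\alpha_c-\zeta+\frac{\pi x}c\Bigr)
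\]
locally uniformly in $\zeta\in\mathbb C$, where $\varepsilon=e^{-\lambda_0/30}$. As $\varepsilon\to0$, the function $\varepsilon^{-1}f(\sqrt\varepsilon\,\xi)$ tends locally uniformly to $\cos(2\pi/5)(\xi^2+\sqrt3)$. By Hurwitz's theorem, $f$ has a non-real zero if $\lambda_0$ is large. For such $\lambda_0$ and large $N$, a second application gives a zero of $R(-e^{-\lambda})$ with $0<|\operatorname{Im}\lambda|<\pi$. This is a non-real root of $h^*$.
\end{proof}

The sum of the reciprocals of the legs is large in these examples, whereas it is at most one for Sylvester simplices.

\begin{question}
Is the $h^*$-polynomial of $\Delta(a_1,\dots,a_d)$ real-rooted whenever $1/a_1+\dots+1/a_d\le1$?
\end{question}

\medskip
\noindent\textbf{The remaining signs.}
We have not made the constant $p_0$ in Theorem~\ref{thm: signs} explicit, and part~(2) does not cover the linear coefficient.

\begin{question}
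What is the least possible value of $p_0$? What is the sign of the linear Ehrhart coefficient of $\Sylv_d^k$ for each $d$ and $k$?
\end{question}

\end{document}
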